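# Weak convergence of functional principal components up to and beyond the consistency threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting behaviour of the $k$-th empirical functional principal component of $n$ curves for every growing index $k=o(n)$, when the eigenvalues decay like $j^{-a}$. There are three regimes, governed by $\tau=k/(a\sqrt n)$. If $\tau\to0$, the sup-norm error has exact order $\tau$ and a pivotal limit, which yields uniform confidence bands. If $\tau$ converges to a positive constant, the component is inconsistent, and its limit is the central eigenvector of an infinite equispaced diagonal matrix perturbed by Gaussian noise. If $\tau\to\infty$, the component spreads over its neighbours with a Cauchy profile of width $w=\pi\tau^2$, its amplitude converges locally to a complex Ornstein–Uhlenbeck process, and its sup-norm is asymptotic to $\sqrt{2\log w}$. The first two results hold for independent symmetric sub-Gaussian scores, the third for Gaussian processes. The sup-norm statements concern asymptotically trigonometric eigenfunctions.

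## 1 Introduction

Regression and classification with functional data use a number of functional principal components (FPCs) that grows with the sample size $n$. This raises the question of what the $k$-th empirical FPC $\hat\phi_k$ looks like for large $k$, and up to which index its shape says something about the population FPC $\phi_k$.

For fixed $k$ the theory is classical (Dauxois et al., 1982; Hall and Hosseini-Nasab, 2009). Holzmann and Wilk (2026) derive sup-norm rates and weak convergence in $C[0,1]$ from the corresponding properties of a covariance kernel estimator, and point out that their bound does not have the right dependence on $k$. For growing $k$ and polynomially decaying eigenvalues, the benchmark for the squared $L_2$-error is $k^2/n$ (Wahl, 2022). For discretely observed curves, Zhou et al. (2025) give upper bounds in $L_2$ and in the sup-norm, Yan and Yao (2026) obtain minimax rates in $L_2$, and Cai et al. (2026) construct simultaneous bands. For fully observed curves, the relative perturbation theory of Jirak and Wahl (2023) gives linear expansions as long as $k\log k=o(\sqrt n)$.

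All these results treat $\hat\phi_k$ as a small perturbation of $\phi_k$. We obtain limit theorems for all growing $k=o(n)$, including the range where this is no longer possible. With $\tau=k/(a\sqrt n)$ they can be summarized as follows.

| Index | Coefficients of $\hat\phi_k$ | $\Vert\hat\phi_k-\phi_k\Vert_\infty$ |
|---|---|---|
| $k\ll\sqrt n$ | Gaussian fluctuations of size $\tau$ | $\tau$ times a pivotal limit |
| $k\asymp\sqrt n$ | eigenvector of an infinite random matrix | positive limit in distribution |
| $\sqrt n\ll k\ll n$ | Cauchy profile of width $\pi\tau^2$ | $\sim\sqrt{2\log(\pi\tau^2)}$ |

To our knowledge, neither the limit at $k\asymp\sqrt n$ nor the sup-norm limits were known before.

Two arguments replace the perturbation series. Up to the threshold, we show that distant population components essentially only shift the spectrum near the index $k$. The shift can be large, but it does not affect eigenvectors, and removing it scale by scale avoids any logarithmic loss. Beyond the threshold, we show that the law of a single Gaussian sample eigenvector is dominated by a mixture of log-concave laws with polynomial weights of bounded degree. These weights never have to be evaluated.

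Section 2 contains the limit theorems and Section 3 the bound for Gaussian eigenvectors. Proofs are given in Section 4, apart from two lemmas on eigenvalues which are proved in the appendix.

## 2 Functional principal components of growing index: three limit theorems

### 2.1 The model

Let $Z_1,\dots,Z_n$ be i.i.d. copies of a centered process $Z$ on $[0,1]$ with continuous paths, continuous covariance kernel $\Gamma$ and Karhunen–Loève expansion $Z=\sum_j\lambda_j^{1/2}\xi_j\phi_j$. Let $\hat\lambda_k$ and $\hat\phi_k$ be the $k$-th eigenvalue and normalized eigenfunction of $\hat\Gamma_n(x,y)=n^{-1}\sum_iZ_i(x)Z_i(y)$. The sign is chosen so that $\langle\hat\phi_k,\phi_k\rangle\ge0$, and at random in case of equality. Throughout, $k=k_n\to\infty$.

**Assumption 1 (Eigenvalues).** We have $\lambda_1>\lambda_2>\dots>0$ and, for some $a>1$,
$$j\log(\lambda_j/\lambda_{j+1})=a+o(1/\log j).$$

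**Assumption 2 (Scores).** The $\xi_j$ are i.i.d., symmetric and sub-Gaussian, with unit variance and a Lebesgue density.

**Assumption 3 (Eigenfunctions).** For a continuous function $\vartheta$ and $\alpha_j(x)=j\pi x+\vartheta(x)$,
$$\phi_j=\sqrt2\cos\alpha_j+r_j,\qquad\sum_j\|r_j\|_\infty^2<\infty.$$

Assumption 3 is needed only for statements on the sup-norm of $\hat\phi_k$.

**Example 1 (Brownian motion and the Ornstein–Uhlenbeck process).** Brownian motion and the Brownian bridge satisfy all three assumptions with $a=2$ and $r_j=0$. So does the stationary Ornstein–Uhlenbeck process used by Holzmann and Wilk (2026), now with $\|r_j\|_\infty=O(1/j)$. Its eigenvalues are $\sigma^2/(\theta^2+\omega_j^2)$ and its eigenfunctions are proportional to $\cos(\omega_jx)+(\theta/\omega_j)\sin(\omega_jx)$, where $\omega_j=(j-1)\pi+O(1/j)$.

We set
$$\tau_n=\frac{k}{a\sqrt n},\qquad\hat u_l=\langle\hat\phi_k,\phi_{k+l}\rangle,\qquad\Psi_n(x)=\sum_l\hat u_l\,e^{\mathrm i\pi lx},$$
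with $\hat u_l=0$ for $l\le-k$, so that $\hat u$ is a unit vector in $\ell_2(\mathbb Z)$. Under Assumption 3,
$$\hat\phi_k=\sqrt2\,\operatorname{Re}\big(e^{\mathrm i\alpha_k}\Psi_n\big)+\sum_l\hat u_l\,r_{k+l}.\tag{1}$$
The last sum turns out to be negligible. Thus $\Psi_n$, which we call the envelope, describes the amplitude and phase of $\hat\phi_k$ relative to $\phi_k$. Perfect estimation corresponds to $\Psi_n=1$.

### 2.2 Weak convergence below and at the threshold

For i.i.d. standard normal $g_l$ let
$$\mathcal B(x)=\sum_{l\ne0}\frac{g_l}{l}\,e^{\mathrm i\pi lx}.$$
The real part of $\mathcal B/\pi$ is a Brownian motion minus its average over $[0,1]$, and the imaginary part is an independent Brownian bridge.

Let $W=(W_{lm})_{l,m\in\mathbb Z}$ be a symmetric array of otherwise independent centered normal variables, with variance $1$ off the diagonal and $\operatorname{Var}(\xi_1^2)$ on it. For $\tau>0$ consider
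$$M^K=\big(-l\,\delta_{lm}+\tau W_{lm}\big)_{|l|,|m|\le K}.$$
Let $u^{\tau,K}$ be the unit eigenvector for the middle eigenvalue of $M^K$, with nonnegative $0$-th coordinate.

**Theorem 2.** *Suppose that Assumptions 1 and 2 hold.*

*(i) If $\tau_n\to0$, then*
$$\tau_n^{-1}(\hat u-e_0)\xrightarrow{D}\sum_{l\neq0}\frac{g_l}{l}\,e_l\ \text{ in }\ell_2(\mathbb Z),\qquad\tau_n^{-1}(\Psi_n-1)\xrightarrow{D}\mathcal B\ \text{ in }C([0,1];\mathbb C).$$
*Under Assumption 3, $\ \tau_n^{-1}\|\hat\phi_k-\phi_k\|_\infty\xrightarrow{D}\sqrt2\,\|\mathcal B\|_\infty$.*

*(ii) Let $\tau_n\to\tau\in(0,\infty)$. As $K\to\infty$, $u^{\tau,K}$ converges in distribution in $\ell_2(\mathbb Z)$ to a unit vector $u^\tau$, all of whose coordinates are almost surely nonzero. The series $\Psi^\tau(x)=\sum_lu_l^\tau e^{\mathrm i\pi lx}$ has a continuous version, and*
$$\hat u\xrightarrow{D}u^\tau\ \text{ in }\ell_2(\mathbb Z),\qquad\Psi_n\xrightarrow{D}\Psi^\tau\ \text{ in }C([0,1];\mathbb C).$$
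*Under Assumption 3, $\ \|\hat\phi_k-\phi_k\|_\infty\xrightarrow{D}\sqrt2\,\|\Psi^\tau-1\|_\infty$, which is almost surely positive.*

**Remark 3 (The critical limit).** The rows of $W$ are not square-summable, so the existence of $u^\tau$ is part of the assertion. Its law depends on the process only through $\tau$ and $\operatorname{Var}(\xi_1^2)$. For complex Hermitian matrices, the eigenvalues in this crossover from an equispaced spectrum were studied by Johansson (2004) and Akemann et al. (2020).

**Remark 4 (Uniform confidence bands).** Let $q_{1-\alpha}$ be the $(1-\alpha)$-quantile of $\|\mathcal B\|_\infty$. In case (i), under Assumption 3, the band
$$\hat\phi_k\pm\sqrt2\,q_{1-\alpha}\,\frac{k}{\hat a\sqrt n},\qquad\hat a=\log_2\big(\hat\lambda_{\lfloor k/2\rfloor}/\hat\lambda_k\big),$$
covers the suitably oriented $\phi_k$ with probability tending to $1-\alpha$. Indeed, $\hat a$ is consistent by (5) below. Neither a bootstrap nor estimates of fourth moments are needed.

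**Remark 5 (Other kernel estimators).** The proof shows that for bounded $\tau_n$ the $k$-th spectral gap of $\hat\Gamma_n$ is at least of order $\lambda_k/k$ in probability. By Proposition 1 of Holzmann and Wilk (2026), the sup-norm limits of Theorem 2 therefore also hold for any continuous symmetric estimator $\tilde\Gamma_n$ with $\|\tilde\Gamma_n-\hat\Gamma_n\|_\infty=o_{\mathbb P}(\lambda_k^2n^{-1/2})$. This condition is crude, and we do not determine how densely the curves must be sampled.

### 2.3 Weak convergence beyond the threshold

Let $w=w_n=\pi\tau_n^2$ and $B_a=-(\pi/a)\cot(\pi/a)$. Let $\mathcal U$ be the centered complex Gaussian process on $\mathbb R$ with $\mathbb E[\mathcal U(t)\overline{\mathcal U(t')}]=e^{-|t-t'|}$ and $\mathbb E[\mathcal U(t)\mathcal U(t')]=0$.

**Theorem 6.** *Suppose that $Z$ is Gaussian, that Assumption 1 holds, and that $\tau_n\to\infty$ and $k/n\to0$.*

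*(i) We have $\hat\lambda_k/\lambda_k=1+B_ak/n+o_{\mathbb P}(k/n)$. For every uniformly bounded deterministic array $(f_{l,n})$,*
$$\sum_lf_{l,n}\Big(\hat u_l^2-\frac1\pi\,\frac{w}{l^2+w^2}\Big)\xrightarrow{\mathbb P}0.\tag{2}$$

*(ii) For $x_0\in(0,1)$ and $T>0$,*
$$\Psi_n\big(x_0+\cdot/(\pi w)\big)\xrightarrow{D}\mathcal U\quad\text{in }C([-T,T];\mathbb C).$$

*(iii) Under Assumption 3, $\ \|\hat\phi_k\|_\infty/\sqrt{2\log w}\xrightarrow{\mathbb P}1$.*

Thus $\hat\phi_k$ still oscillates at the right frequency, but has random bursts on intervals of length of order $n/k^2$, although the amplitude of $\phi_k$ is asymptotically constant.

**Remark 7 (Relation to random matrix theory).** Cauchy profiles of eigenvectors go back to Wigner (1955). For a diagonal matrix plus a Wigner matrix they were derived by Allez and Bouchaud (2014), and proved by Benigni (2020) when the width is at least a power of the dimension. For large finite-dimensional sample covariance matrices with regular spectra, averaged overlaps were found by Ledoit and Péché (2011), and individual eigenvectors were treated by Lin and Pan (2024) and Ding et al. (2024). Theorem 6 concerns a fixed trace-class operator and lets $w$ diverge arbitrarily slowly, so it leaves no gap to Theorem 2. We do not treat non-Gaussian scores beyond the threshold, nor $k\asymp n$.

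## 3 A bound for the law of a Gaussian sample principal component

The main tool for Theorem 6 holds for any spectrum and any index. Let $n\ge2$ and $p\ge n+2$. Let $S$ be the uncentered sample covariance matrix of $n$ independent $\mathcal N(0,\Lambda)$ vectors, where $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_p)$ is positive definite. For $1\le k\le n$ let $\hat\lambda_k$ be its $k$-th eigenvalue and $v$ a corresponding unit eigenvector with random sign. With an independent $\chi\sim\chi^2_{n+3}$ set
$$\hat\lambda_*=\big(n\hat\lambda_k\langle v,\Lambda v\rangle/\chi\big)^{1/2},\qquad\hat\omega=(\hat\lambda_k,\hat\lambda_*).$$
For $\omega=(\lambda,\lambda_*)\in(0,\infty)^2$ let
$$q_j=\frac{n\lambda}{\lambda_*^2}\,\frac{(\lambda_j-\lambda_*)^2}{\lambda_j},$$
and let $J=J(\omega)$ consist of the two indices with the smallest $q_j$, ties being broken by index. For $0\le b\le\max_{j\in J}q_j$ let $\nu_{\omega,b}$ be the probability measure on the unit ball of $\mathbb R^{p-2}$ with density proportional to $\exp\big(-\frac12\sum_{j\notin J}(q_j-b)y_j^2\big)$.

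**Theorem 8.** *There is an absolute constant $C$ such that for every jointly measurable family of sets $A_\omega\subseteq\mathbb R^{p-2}$,*
$$\mathbb P\big((v_j)_{j\notin J(\hat\omega)}\in A_{\hat\omega}\big)\le C\,\sup_{\omega,b}\,\nu_{\omega,b}(A_\omega)^{1/2}.$$

So an event that is unlikely for a Gaussian vector conditioned on the unit ball is also unlikely for the eigenvector. Atypical values of $\omega$ can be excluded by taking $A_\omega=\emptyset$.

## 4 Proofs

### 4.1 Preliminaries

Rescaling $Z$ leaves the FPCs unchanged, so for each $n$ we normalize $\lambda_k=1$. Positive constants $c,C$ depend only on the original law of $Z$, and in Section 4.2 on $\sup_n\tau_n$. In the basis $(\phi_j)$ the empirical covariance operator is
$$S=n^{-1}\Lambda^{1/2}\Xi\Xi^\top\Lambda^{1/2},$$
where $\Lambda=\operatorname{diag}(\lambda_j)$ and the $j$-th row of $\Xi$ contains the $j$-th scores of the $n$ curves. Since the scores have a density, the positive eigenvalues of $S$ are almost surely simple.

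*The spectrum.* Fix $a'\in(1,a)$. Summing the relation in Assumption 1 gives
$$|\lambda_{k+l}-1|\ge c\max(1,\lambda_{k+l})\min(|l|/k,1),\qquad\lambda_j\le C(k/j)^{a'}\ \ (j\ge k),\qquad\lambda_1\le Ck^{a+1}.\tag{3}$$

*Operator norms.* Let $\hat B$ be the sample covariance operator of $n$ i.i.d. centered sub-Gaussian elements of a Hilbert space with trace-class covariance $B$. By Theorem 9 of Koltchinskii and Lounici (2017), for $x\ge1$, with probability at least $1-e^{-x}$,
$$\|\hat B-B\|\le C\big(\sqrt{\|B\|t/n}+t/n\big),\qquad t=\operatorname{tr}B+x\|B\|.\tag{4}$$
Take $B=\Lambda(\Lambda+1)^{-1}$, which has trace at most $Ck$. For $1\le x\le n$ we get, with the same probability,
$$-\delta(\Lambda+1)\preceq S-\Lambda\preceq\delta(\Lambda+1),\qquad\delta=C\sqrt{(k+x)/n}.\tag{5}$$

*Random signs.* Changing the signs of rows of $\Xi$ preserves its law. Hence, given $|\hat u|=(|\hat u_l|)_l$, the signs of $\hat u_l$, $l\ne0$, are independent and uniform. For such signs $\epsilon_l$ and an interval $\mathcal I$, Dudley's entropy bound gives
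$$\mathbb E\sup_{x\in\mathcal I}\Big|\sum_{|l|\le R}\epsilon_lb_le^{\mathrm i\pi lx}\Big|\le C\|b\|\sqrt{\log(2+R|\mathcal I|)},$$
as in Salem and Zygmund (1954). Write $\hat u_{>R}$ for the restriction of $\hat u$ to $|l|>R$. Suppose that $\|\hat u_{>R'}\|\le A(R/R')^\rho$ for all $R'\ge R$, where $\rho>0$. Summing over dyadic blocks,
$$\mathbb E\Big[\sup_{x\in\mathcal I}\Big|\sum_{|l|>R}\hat u_le^{\mathrm i\pi lx}\Big|\ \Big|\ |\hat u|\Big]\le C_\rho A\sqrt{\log(2+R|\mathcal I|)}.\tag{6}$$
For fixed $n$ and $R\ge k$, $\|\hat u_{>R}\|^2\le\hat\lambda_k^{-1}\sum_{j>R}S_{jj}$ almost surely decays polynomially in $R$. So $\Psi_n$ is almost surely continuous.

*The remainder in (1).* Under Assumption 3, the Cauchy–Schwarz inequality gives
$$\big\|\hat\phi_k-\phi_k-\sqrt2\operatorname{Re}\big(e^{\mathrm i\alpha_k}(\Psi_n-1)\big)\big\|_\infty\le o(1)\,\|\hat u-e_0\|+C\|\hat u_{>k/2}\|.\tag{7}$$

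### 4.2 Proof of Theorem 2

Index the coordinates by $l=j-k$ and write
$$H=\tfrac ka(S-1)=D+V,\qquad D=\tfrac ka(\Lambda-1),\qquad V=\tfrac ka(S-\Lambda).$$
Let $I_L=\{l:|l|\le L\}$ if $L<k$, and let $I_L$ be the set of all indices if $L\ge k$. Let $H^L$ be the principal submatrix of $H$ on $I_L$.

We always label the decreasingly ordered eigenvalues of a submatrix by its own index set. Denote those of $H^L$ by $E_l^L$. Let $\hat u^L$ be a unit eigenvector for $E^L_0$, and set $g^L=\min(E^L_{-1}-E^L_0,\,E^L_0-E^L_1)$. For $L\ge k$ we have $\hat u^L=\pm\hat u$.

**Lemma 9.** *Let $\tau_n$ be bounded. There is $L_0$ such that for $L_0\le L<k$ the following holds with probability at least $1-CL^{-c}$. We have $g^{L^2}\ge g^L-\tau_nL^{-1/4}$, and if $g^L\ge L^{-1/16}$, then $\min_\pm\|\hat u^{L^2}\pm\hat u^L\|\le\tau_nL^{-1/4}$.*

*Proof.* Set $I=I_L$, $F=I_{L^2}\setminus I$, $\kappa=L^{1/16}$, $\Omega=(|D|+\kappa)^{-1/2}$ and $\|x\|_D=\|\Omega^{-1}x\|$.

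*Step 1: A priori bounds.* By (3), the restriction of $B=\Omega\Lambda\Omega$ to $I_{L^2}$ satisfies $\|B\|\le C/\kappa$ and $\operatorname{tr}B\le C\log L$. By (4), with probability at least $1-e^{-\kappa}$ we have on $I_{L^2}$
$$\|\Omega V\Omega\|\le C\sqrt{(\log L)/\kappa}+C(\log L)/k\le\tfrac14.\tag{8}$$
Let $H'=D+V'$ on a subset of the indices, where $V'$ is symmetric and $\|\Omega V'\Omega\|\le\frac12$. By the min-max principle its eigenvalues satisfy $|E'_l-D_l|\le\frac12(|D_l|+\kappa)$. Pairing $H'x$ with $\operatorname{sign}(D)x$ gives
$$\|x\|_D^2\le2\|x\|\,\|H'x\|+2\kappa\|x\|^2.\tag{9}$$
In particular, eigenpairs $(E'_l,x)$ with $|l|\le1$ satisfy
$$|E'_l|\le\kappa,\qquad\|x\|_D^2\le4\kappa\|x\|^2.\tag{10}$$
This step is equally valid with $\kappa=\log^2L$.

*Step 2: The block $F$ acts as a scalar.* By (8) restricted to $F$, the eigenvalues $E^F_l$ of $H_F$ have the sign of $D_l$, and $|E^F_l|\ge c\min(|l|,k)$. Let $\mu_l=1+aE_l^F/k$ be the eigenvalues of $S_F$. For $|l|\le k$ we get $\mu_l/|E^F_l|\le C/|l|$. By the inequalities of Ky Fan and Markov,
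$$\sum_{l>k}\mu_l\le\sum_{l>k}S_{ll}\le\kappa k$$
with probability at least $1-C/\kappa$. These two events depend only on $\Xi_F$.

The matrix $A_m=n^{-1}\Xi_F^\top\Lambda_F^{1/2}H_F^{-m}\Lambda_F^{1/2}\Xi_F$ has nonzero eigenvalues $\mu_l/(E_l^F)^m$. So on these events
$$|\operatorname{tr}A_1|\le C\kappa,\qquad\|A_1\|_{\rm HS}^2+\operatorname{tr}A_2\le C\kappa/L.$$
Further,
$$V_{IF}H_F^{-m}V_{FI}=\tau_n^2\,\Lambda_I^{1/2}\Xi_IA_m\Xi_I^\top\Lambda_I^{1/2}.$$
Given $\Xi_F$, the matrix $\Xi_IA_m\Xi_I^\top$ has mean $(\operatorname{tr}A_m)\operatorname{id}$, and its entries have variance at most $C\|A_m\|_{\rm HS}^2$. Put $\sigma=\tau_n^2\operatorname{tr}A_1$. By Markov's inequality, with conditional probability at least $1-C(\log L)^2/\kappa$,
$$\|\Omega(V_{IF}H_F^{-1}V_{FI}-\sigma\Lambda_I)\Omega\|_{\rm HS}\le\tau_n^2\kappa L^{-1/2},\qquad\|H_F^{-1}V_{FI}\Omega\|_{\rm HS}\le\tau_n\kappa L^{-1/2}.\tag{11}$$
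Now $\|\Omega(\Lambda_I-1)\Omega\|\le a/k$. For $|E|\le\kappa$, the operator $(E-H_F)^{-1}+H_F^{-1}$ lies between $\pm2\kappa H_F^{-2}$. Hence, for all $|E|\le\kappa$,
$$V_{IF}(E-H_F)^{-1}V_{FI}=-\sigma+\mathcal E(E),\qquad\|\Omega\,\mathcal E(E)\,\Omega\|\le\varepsilon:=C\tau_n\kappa L^{-1/2}.$$

*Step 3: Eigenvalues.* Let $E=E_l^{L^2}$ with $|l|\le1$, and write $\mathcal E=\mathcal E(E)$. By taking the Schur complement, $H^{L^2}-E$ is congruent to
$$(H_F-E)\oplus(H^L+\mathcal E-E-\sigma).$$
The first summand is invertible and has exactly $\#\{m\in F:m<0\}$ positive eigenvalues. So $E+\sigma$ is the eigenvalue of $H^L+\mathcal E$ with label $l$.

By (10), the eigenvalue with label $l$ of $H^L+r\mathcal E$, $0\le r\le1$, has speed at most $4\kappa\varepsilon$. Therefore $|E+\sigma-E_l^L|\le4\kappa\varepsilon$. Since $\sigma$ does not depend on $l$ and $\kappa\varepsilon=C\tau_nL^{-3/8}$, the first claim follows.

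*Step 4: The eigenvector.* Let $l=0$ and $x=\hat u^{L^2}$. Then
$$x_F=(E-H_F)^{-1}V_{FI}x_I,\qquad(H^L-E-\sigma)x_I=-\mathcal Ex_I.$$
By (10) and (11), $\|x_F\|\le C\tau_n\kappa^{3/2}L^{-1/2}$.

Let $P$ be the projection onto the orthogonal complement of $\hat u^L$, and let $y=(H^L-E-\sigma)^{-1}Px_I$, with the inverse taken on that complement. If $g^L\ge1/\kappa$, then $\|y\|\le2\kappa\|Px_I\|$, and (9) gives $\|y\|_D\le C\kappa^{3/2}\|Px_I\|$. Thus
$$\|Px_I\|^2=-\langle y,\mathcal Ex_I\rangle\le\varepsilon\|y\|_D\|x_I\|_D\le C\varepsilon\kappa^2\|Px_I\|.$$
So $x$ is within $C\tau_nL^{-5/16}$ of the line spanned by $\hat u^L$, which proves the second claim. ∎

*Proof of Theorem 2. Step 1: Reduction to a fixed window.* Fix a large $K$ and apply Lemma 9 to all $L_i=K^{2^i}<k$. Outside an event of probability at most
$$CK^{-c}+\mathbb P(g^K<2K^{-1/16}),\tag{12}$$
all gaps $g^{L_i}$ are at least $K^{-1/16}$, and
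$$\min_\pm\|\hat u\pm\hat u^{L_i}\|\le2\tau_nL_i^{-1/4}\quad\text{for all }i.\tag{13}$$
In particular, $\|\hat u_{>R}\|\le2\tau_n\min(R,k)^{-1/8}$ for $R\ge K$.

Let $R\ge k^{C_1}$ with $C_1$ large. Since $\hat\lambda_k\to1$ in probability by (5), the eigen-equation $(\hat\lambda_k-\Lambda)\hat u=(S-\Lambda)\hat u$ gives
$$\|\hat u_{>R}\|^2\le4\sum_{l>R}\sum_m(S-\Lambda)_{lm}^2$$
for all such $R$, with probability tending to one. By (3) the right side has mean at most $Cn^{-1}R^{-(a'-1)/2}$. Apply Markov's inequality along dyadic $R$. Together with the previous bound this shows that, for some $\rho>0$ and outside a further event of probability $o(1)$,
$$\|\hat u_{>R}\|\le C\tau_nR^{-\rho}\quad\text{for all }R\ge K.\tag{14}$$

*Step 2: The fixed window.* On $I_K$ we have $D\to\operatorname{diag}(-l)$, and $V/\tau_n\xrightarrow{D}W$ by the central limit theorem.

In case (i), $g^K\to1$ in probability. First-order perturbation theory in fixed dimension gives, for the appropriate sign,
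$$\tau_n^{-1}(\hat u^K-e_0)\xrightarrow{D}\sum_{0<|l|\le K}\frac{W_{l0}}{l}\,e_l.$$
Letting $K\to\infty$ in (12) and (13) proves the convergence in $\ell_2$.

In case (ii), $H^K\xrightarrow{D}M^K$, and we must bound the gap of $M^K$ from below. We use a minor, as in Nguyen et al. (2017). Step 1 of Lemma 9 with $\kappa=\log^2K$ passes to the limit. So $u=u^{\tau,K}$ satisfies $\sum_l|l|u_l^2\le4\kappa$ with probability at least $1-e^{-\kappa}$. Then $|u_j|\ge c\kappa^{-1/2}$ for some $|j|\le8\kappa$.

Delete row and column $j$ from $M^K$. By interlacing, the minor has an eigenvalue $E'\in[E_1,E_0]$ whose rank is deterministic. Its unit eigenvector $u'$ satisfies
$$(E_0-E')\sum_{l\ne j}u'_lu_l=\tau u_j\sum_{l\ne j}u'_lW_{lj}.$$
For each fixed $j$ the last sum is standard normal. The interval $[E_0,E_{-1}]$ is treated in the same way. By a union bound over $j$, the gap of $M^K$ is at most $2K^{-1/16}$ with probability at most $e^{-\kappa}+C\tau^{-1}\kappa^{3/2}K^{-1/16}$.

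Hence (12) tends to zero as first $n\to\infty$ and then $K\to\infty$. Let $d$ be the Prokhorov distance between laws on the complete separable space $\ell_2/\{\pm1\}$. By (13),
$$\lim_{K\to\infty}\limsup_{n\to\infty}d(\hat u,u^{\tau,K})=0.$$
So the laws of $u^{\tau,K}$ form a Cauchy sequence, and $\hat u$ converges in distribution to their limit $u^\tau$, up to sign.

*Step 3: The coordinates of $u^\tau$ do not vanish.* Let $O$ be a rotation of the $(0,l)$-coordinate plane. The laws of $O^\top M^KO$ and $M^K$ differ only in the corresponding $2\times2$ block. In both cases this block is a nondegenerate Gaussian vector independent of the other entries. So the likelihood ratio $\ell$ has a law that does not depend on $K$. For even continuous $f$ with $0\le f\le1$ and all $m>0$,
$$\mathbb Ef(O^\top u^{\tau,K})\le m\,\mathbb Ef(u^{\tau,K})+\mathbb E[\ell\,1_{\ell>m}].$$
This passes to the limit. Hence, up to sign, the law of $O^\top u^\tau$ is absolutely continuous with respect to that of $u^\tau$.

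The vector $(u^\tau_0,u^\tau_l)$ gives positive mass to at most countably many punctured lines through the origin. By rotating, it gives mass to none. So $u_0^\tau$ and $u_l^\tau$ can only vanish together. Since $u^\tau\ne0$, no coordinate vanishes. In particular, the normalization of the sign is almost surely continuous at the limit.

*Step 4: Convergence in $C([0,1];\mathbb C)$.* By (6) and (14), the terms with $|l|>K$ contribute to $\tau_n^{-1}(\Psi_n-1)$ an amount that tends to zero uniformly in $x$, in probability, as first $n\to\infty$ and then $K\to\infty$. So the sequence is tight, and its limit is identified by the convergence in $\ell_2$.

The right side of (7) is $o_{\mathbb P}(\tau_n)$. Finally, the maps $f\mapsto\|\operatorname{Re}(e^{\mathrm i\alpha_k}f)\|_\infty$ are 1-Lipschitz and converge to $\|f\|_\infty$ for each continuous $f$, hence uniformly on compact sets. This gives the limits of the sup-norm error. ∎

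### 4.3 Proof of Theorem 8

*Step 1: The density of one eigenpair.* We start from the classical joint density, as Biroli and Guionnet (2020) do for the top eigenvector. By the Jacobian of the singular value decomposition (Uhlig, 1994), the positive eigenvalues $s_i$ of $nS$ and their eigenvectors $v^{(i)}$ have density proportional to
$$\prod_is_i^{(p-n-1)/2}\prod_{i<j}|s_i-s_j|\,\exp\Big(-\tfrac12\sum_is_i\langle v^{(i)},\Lambda^{-1}v^{(i)}\rangle\Big),$$
with respect to Lebesgue measure and the uniform measure on orthonormal $n$-frames.

Fix the $i$-th pair $(s,v)$. Apart from $\prod_{j\ne i}|s-s_j|$, the remaining factors form the same expression for $n-1$ Gaussian vectors in $v^\perp$, whose precision matrix is the compression of $\Lambda^{-1}$. This compression has determinant $\langle v,\Lambda v\rangle/\det\Lambda$. So the $i$-th pair has density
$$c(s)\,e^{-s\langle v,\Lambda^{-1}v\rangle/2}\,\langle v,\Lambda v\rangle^{-(n-1)/2}\ \mathbb E\big[|\det(s-G_v)|\,1\{N_v=i-1\}\big].$$
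Here $c(s)$ does not depend on $i$, $G_v$ is the Gram matrix of $n-1$ independent $\mathcal N(0,\Lambda)$ vectors conditioned to lie in $v^\perp$, and $N_v$ counts the eigenvalues of $G_v$ above $s$.

*Step 2: A polynomial weight.* Let $\Xi$ be a standard Gaussian $p\times(n-1)$ matrix and $G=\Xi^\top\Lambda\Xi$. Put $\eta=\Lambda^{1/2}v/\langle v,\Lambda v\rangle^{1/2}$, $x_1=\Xi^\top\eta$, $x_2=\Xi^\top\Lambda\eta$ and $\mu=\langle\eta,\Lambda\eta\rangle$. We may take
$$G_v=\Xi^\top(1-\eta\eta^\top)\Lambda(1-\eta\eta^\top)\Xi=G-x_1x_2^\top-x_2x_1^\top+\mu\,x_1x_1^\top.$$
With $R=(s-G)^{-1}$,
$$\det(s-G_v)=\det(s-G)\big[(1+x_1^\top Rx_2)^2-x_1^\top Rx_1\,(\mu+x_2^\top Rx_2)\big].$$
Hence $Q(v)=\langle v,\Lambda v\rangle^2\det(s-G_v)$ is a polynomial of degree at most four in $v$, with coefficients depending on $(s,\Xi)$.

The perturbation $G_v-G$ has at most one positive and one negative eigenvalue. If $N$ counts the eigenvalues of $G$ above $s$, then $|N-N_v|\le1$, and
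$$1\{N_v=k-1\}\le1\{|N-k+1|\le1\}\le\sum_{|i-k|\le2}1\{N_v=i-1\}.\tag{15}$$
Adjoin the variable $t=\chi/(s\langle v,\Lambda v\rangle)$, which equals $\hat\lambda_*^{-2}$ for $i=k$. Its conditional density cancels the factor $\langle v,\Lambda v\rangle^{-(n+3)/2}$. By (15), the density of $(s,t,v)$ for $i=k$ is at most
$$c(s,t)\,\exp\Big(-\tfrac12\sum_jq_jv_j^2\Big)\,\mathbb E\big[|Q(v)|\,1\{|N-k+1|\le1\}\big],\tag{16}$$
and (16) has total mass at most $5$. The indicator in (16) no longer depends on $v$.

*Step 3: Log-concavity.* Fix $(s,t,\Xi)$. Let $y=(v_j)_{j\notin J}$ and $r=(1-\|y\|^2)^{1/2}$, and write $(v_j)_{j\in J}=\pm r(\cos\theta,\sin\theta)$ with $\theta\in[0,\pi)$. In these coordinates the surface measure on the sphere is $d\theta\,dy$.

Fix $\theta$ as well. The exponential in (16) is then proportional to the density of $\nu=\nu_{\omega,b}$, where $b$ is a convex combination of the two $q_j$, $j\in J$. Since $q_j\ge b$ for $j\notin J$, the measure $\nu$ is log-concave.

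Further, $Q(v)=P_0(y)\pm rP_1(y)$ for polynomials of degrees at most four and three. The sum of $|Q|$ over both signs lies between $\sqrt{2P}$ and $2\sqrt P$, where
$$P=P_0^2+(1-\|y\|^2)P_1^2$$
is a polynomial of degree at most eight. For any log-concave probability measure and any polynomial of degree at most $d$,
$$\int|P|\,d\nu\le C_d\Big(\int|P|^{1/2}\,d\nu\Big)^2,$$
with $C_d$ depending only on $d$ (Bobkov, 2000; Carbery and Wright, 2001). With the Cauchy–Schwarz inequality,
$$\int_{A_\omega}\sqrt P\,d\nu\le C\,\nu(A_\omega)^{1/2}\int\sqrt P\,d\nu.$$
Integrate over $(s,t,\Xi,\theta)$ and use the bound on the mass of (16). ∎

### 4.4 Proof of Theorem 6

Put $h=k/n$, so that $w=\pi kh/a^2$ and $1/k\ll n^{-1/2}\ll h\ll1$.

In Lemmas 10 and 11 and Proposition 12 we truncate $\Lambda$ to its first $p\ge n+2$ entries. All estimates are uniform in $p$. For fixed $n$, the eigenvalue $\hat\lambda_k$ and the vector $|\hat u|\in\ell_2$ converge almost surely as $p\to\infty$. The conclusions of Lemma 11 and Proposition 12 can be written as closed conditions on these, and so they carry over to the full model.

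Let
$$\Phi(z)=\sum_j\frac{\lambda_j}{z-\lambda_j},\qquad\mathfrak b=B_a-\frac{\mathrm i\pi}{a}.$$
The next two lemmas are proved in the appendix.

**Lemma 10.** *Uniformly for $z=re^{\mathrm i\theta}$ with $\frac12\le r\le2$ and $1/k\le\theta\le\pi$,*
$$\Phi(z)=k\,\mathfrak b\,z^{-1/a}+O(1/\theta)+o(k).$$

**Lemma 11.** *Under the assumptions of Theorem 6, $\hat\lambda_k=1+B_ah+o_{\mathbb P}(h)$.*

**Proposition 12.** *Under the assumptions of Theorem 6, (2) holds. Moreover, for some $\rho>0$, with probability tending to one,*
$$\sum_l\hat u_l^4\le C/w,\qquad\|\hat u_{>R}\|\le C(w/R)^\rho\quad\text{for all }R\ge w.\tag{17}$$

*Proof. Step 1: A Gaussian reference measure.* By (5), $\hat\lambda_k$ and $\langle v,\Lambda v\rangle$ tend to $1$ in probability, and so does $\hat\lambda_*$. In Theorem 8 we may therefore assume $\lambda,\lambda_*=1+o(1)$. Put $n'=n\lambda/\lambda_*$ and $\mu_j=\lambda_j/\lambda_*$. For $j\in J$ we have $|\mu_j-1|\le C/k$, so that $b\le Cn/k^2\to0$.

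For $\theta\asymp h$ set
$$\beta=2n'(1-\cos\theta),\qquad\sigma_j^2=\frac1{q_j+\beta}=\frac{\mu_j}{n'|e^{\mathrm i\theta}-\mu_j|^2}\le\frac1\beta.$$
By Lemma 10,
$$\sum_j\sigma_j^2=-\frac{\operatorname{Im}\Phi(\lambda_*e^{\mathrm i\theta})}{n'\sin\theta}=\frac{\pi h}{a\theta}\,(1+o(1)).$$
By continuity we can choose $\theta\sim\pi h/a$ such that $\sum_{j\notin J}\sigma_j^2=1-3\beta^{-1/2}$. Then $\beta\sim\pi w$.

Let $\gamma=\bigotimes_{j\notin J}\mathcal N(0,\sigma_j^2)$. Under $\gamma$ the variance of $\|y\|^2$ is at most $2/\beta$, so $\gamma(1-6\beta^{-1/2}\le\|y\|^2\le1)\ge\frac12$. This bounds the normalizing constant of $\nu_{\omega,b}$ and gives
$$\frac{d\nu_{\omega,b}}{d\gamma}(y)\le2e^{6\sqrt\beta}\,e^{-\beta(1-\|y\|^2)/2}\,1\{\|y\|\le1\}.\tag{18}$$
By Theorem 8, events of $\gamma$-probability at most $e^{-7\sqrt\beta}$ therefore have vanishing probability for $v$. We will use Bernstein's inequality: with $d_j=f_j\sigma_j^2$,
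$$\gamma\Big(\Big|\sum_jf_j(y_j^2-\sigma_j^2)\Big|>x\Big)\le2\exp\Big(-c\min\Big(\frac{x^2}{\sum_jd_j^2},\frac x{\max_j|d_j|}\Big)\Big).\tag{19}$$

*Step 2: The centre.* Take $f_j=\mu_j-1$. Then $|d_j|\le\mu_j/(n'|e^{\mathrm i\theta}-\mu_j|)\le C/k$. Treating $\mu_j\le2$ and $\mu_j>2$ separately gives $\sum_jd_j^2\le C/n$. For $x=\epsilon h$ with $\epsilon\le1$, the bound (19) is at most $2e^{-c\epsilon^2w}$. By Lemma 10,
$$\sum_jd_j=-\frac{\operatorname{Re}\Phi(\lambda_*e^{\mathrm i\theta})}{n'}-(1-\cos\theta)\sum_j\sigma_j^2=-B_ah+o(h).$$
The indices in $J$ contribute $O(1/k)=o(h)$. Hence
$$\langle v,\Lambda v\rangle=\hat\lambda_*\big(1-B_ah+o_{\mathbb P}(h)\big).$$
By definition, $\hat\lambda_*^2=\hat\lambda_k\langle v,\Lambda v\rangle(1+O_{\mathbb P}(n^{-1/2}))$. With Lemma 11 we obtain $\hat\lambda_*=1+o_{\mathbb P}(h)$. From now on we may thus assume $\lambda_*=1+o(h)$. In particular, the indices in $J$ are $k+o(w)$.

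*Step 3: The profile.* Let $p_l=\pi^{-1}w/(l^2+w^2)$. For $|l|=O(w)$ we have $\mu_{k+l}-1=-al/k+o(h)$, so $\sigma^2_{k+l}=p_l(1+o(1))$. Both sequences have total mass $1+o(1)$, so $\sum_l|\sigma_{k+l}^2-p_l|\to0$. For $|f_j|\le1$ and $x=\epsilon\le1$, the bound (19) is at most $2e^{-c\epsilon^2\beta}$. By (18), $\sum_{j\in J}v_j^2=1-\|y\|^2\le14\beta^{-1/2}$ with probability tending to one. This proves (2).

*Step 4: The bounds (17).* Under $\gamma$, the $\ell_4$-norm of $y$ has mean at most $(3/\beta)^{1/4}$ and is a $\beta^{-1/2}$-Lipschitz function of standard normal variables. By Gaussian concentration it exceeds $C\beta^{-1/4}$ with probability at most $e^{-7\sqrt\beta}$. Together with the bound on $J$ from Step 3, this gives the first part of (17).

For $|l|>w$ we have $\sigma^2_{k+l}\le C\lambda_{k+l}/(n(\lambda_{k+l}-1)^2)$. Let $2\rho=\min(\frac12,a'-1)$. By (3), for $R\ge w$,
$$\sum_{|l|>R}\sigma_{k+l}^2\le C(w/R)^{2\rho},\qquad\max_{|l|>R}\sigma_{k+l}^2\le C/R.$$
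So the norm of these coordinates of $y$ exceeds $C(w/R)^\rho$ with $\gamma$-probability at most $e^{-c\sqrt{wR}}$. Summing over $R=2^iw$ gives the second part. ∎

*Proof of Theorem 6.* Part (i) is contained in Lemma 11 and Proposition 12. For the rest we condition on $|\hat u|$ and assume (17). Since $\max_l|\hat u_l|\le Cw^{-1/4}$, we may give $\hat u_0$ a random sign too.

(ii) By (2) and Poisson summation, for every deterministic sequence $x_n$,
$$\sum_l\hat u_l^2e^{\mathrm i\pi lx_n}-\sum_{m\in\mathbb Z}e^{-\pi w|x_n-2m|}\xrightarrow{\mathbb P}0.$$
Taking $x_n=(t-t')/(\pi w)$ and $x_n=2x_0+(t+t')/(\pi w)$ shows that the conditional second moments of the rescaled envelope converge to those of $\mathcal U$. Lindeberg's theorem gives convergence of the finite-dimensional distributions.

For fixed $M$, the sum over $|l|\le Mw$ has a $t$-derivative with second moment at most $M^2$, and so it is tight in $C([-T,T];\mathbb C)$. By (6), the remaining sum has expected sup-norm at most $CM^{-\rho}\sqrt{\log(2+MT)}$. This proves tightness.

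(iii) Let $R=\lceil w(\log w)^{1/\rho}\rceil$ and set
$$\tilde\Psi(x)=\sum_{|l|\le R}\hat u_le^{\mathrm i\pi lx},\qquad\varrho(x)=\sum_{|l|\le R}\hat u_l^2e^{\mathrm i\pi lx},\qquad f=\sqrt2\operatorname{Re}(e^{\mathrm i\alpha_k}\tilde\Psi).$$
By (6), (7) and (17), $\|\hat\phi_k-f\|_\infty\to0$ in probability. Fix a small $\epsilon>0$.

*Upper bound.* Let $N=\lceil R\log w\rceil$. By Bernstein's inequality for trigonometric polynomials, $\|f\|_\infty$ is at most $1+o(1)$ times the maximum of $\sqrt2\operatorname{Re}(e^{\mathrm i\alpha}\tilde\Psi(m/N))$ over $0\le m\le N$ and $\lceil\log w\rceil$ equally spaced angles $\alpha$. These $w^{1+o(1)}$ variables are sub-Gaussian with variance proxy at most $1+|\varrho(2m/N)|\le2$. By the discrete Parseval identity,
$$\frac1N\sum_{m<N}|\varrho(2m/N)|^2\le\sum_l\hat u_l^4\le C/w.$$
So the proxy exceeds $1+\epsilon$ for only $w^{o(1)}$ of them. A union bound gives $\|f\|_\infty\le\sqrt{(2+3\epsilon)\log w}$ with probability tending to one.

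*Lower bound.* By Parseval's identity, the set $\{x\in[-2,2]:|\varrho(x)|>\epsilon\}$ has measure at most $C/(\epsilon^2w)$. So we can successively choose $\lfloor c\epsilon^2w\rfloor$ points $x_i\in[0,1]$ with $|\varrho(2x_i)|\le\epsilon$ and $|\varrho(x_i\pm x_j)|\le\epsilon$ for $i\ne j$. Since $\varrho(0)\to1$, the differences $f(x_i)-f(x_j)$ have conditional variance at least $2-8\epsilon$.

If the signs are replaced by standard normal variables, the Sudakov–Fernique inequality gives
$$\mathbb E\max_if(x_i)\ge\sqrt{(2-8\epsilon-o(1))\log w}.$$
To return to signs, apply Lindeberg replacement to $\eta^{-1}\log\sum_ie^{\eta f(x_i)}$ with $\eta=\log w$, as in Chatterjee (2005). This function is within $O(1)$ of the maximum, and its third derivative in the $l$-th multiplier is at most $C\eta^2|\hat u_l|^3$. Since $\sum_l|\hat u_l|^3\le Cw^{-1/4}$, the expected maximum changes by $O(1)$.

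Finally, $\max_if(x_i)$ is a maximum of linear forms in the signs whose coefficient vectors have norm at most $\sqrt2$. Its variance is therefore bounded, by the Efron–Stein inequality. Letting $\epsilon\to0$ completes the proof. ∎

## Appendix A. Proofs of the lemmas on eigenvalues

*Proof of Lemma 10.* The truncation at $p$ changes $\Phi$ by $o(k)$, so we ignore it. Extend $\lambda_j$ to a function $\lambda(x)$, $x\ge1$, by interpolating $\log\lambda$ linearly in $\log x$. The function $\psi(\mu)=\mu/(z-\mu)$ has total variation $O(1/\theta)$ on $[0,\infty)$. Hence
$$\Phi(z)=\int_1^\infty\psi(\lambda(x))\,dx+O(1/\theta).$$
Fix a large $M$. The points $x$ with $\lambda(x)\notin[1/M,M]$ contribute at most $CM^{-c}k$. On the remaining range substitute $\mu=\lambda(x)$. By Assumption 1,
$$|dx/d\mu|=\frac ka\,\mu^{-1-1/a}\big(1+o(1/\log k)\big).$$
Since $\int_{1/M}^M|\psi|=O(\log k)$, the error term contributes $o(k)$. Now let $M\to\infty$ and use
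$$\frac1a\int_0^\infty\frac{\mu^{-1/a}}{z-\mu}\,d\mu=\mathfrak b\,z^{-1/a}.\qquad∎$$

*Proof of Lemma 11. Step 1: A counting formula.* We use a circular version of the formula of Pleijel (1963). Let $F(z)=\sum_j\mu_j/(z-\mu_j)$ for finitely many $\mu_j\ge0$. For $r>0$ and $0<\alpha\le1$,
$$\Big|\pi\,\#\{j:\mu_j>r\}+\int_\alpha^\pi\operatorname{Re}F(re^{\mathrm i\theta})\,d\theta\Big|\le4\alpha\,|F(re^{\mathrm i\alpha})|.\tag{20}$$
By right-continuity in $r$ we may assume that each $x=\mu_j/r$ differs from $1$. Then
$$2\operatorname{Re}\frac{x}{e^{\mathrm i\theta}-x}=P(\theta)-1,\qquad P(\theta)=\frac{1-x^2}{|e^{\mathrm i\theta}-x|^2},\qquad\int_0^\pi P=\pi\operatorname{sign}(1-x).$$
So the left side of (20) equals $|\int_0^\alpha\operatorname{Re}F|$. For $\theta\le\alpha$,
$$|P(\theta)-P(\alpha)|\le|P(\theta)|\,\frac{2x(1-\cos\alpha)}{|e^{\mathrm i\alpha}-x|^2}.$$
Hence $\int_0^\alpha\operatorname{Re}F$ differs from $\alpha\operatorname{Re}F(re^{\mathrm i\alpha})$ by at most $\pi\tan(\alpha/2)\,|\operatorname{Im}F(re^{\mathrm i\alpha})|$, which proves (20).

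*Step 2: A self-consistent equation.* We use Gaussian integration by parts and the Poincaré inequality, as in Pastur and Shcherbina (2011). Fix $y\in\mathbb R$ and $\epsilon\in(0,1)$. Let $z=(1+yh)e^{\mathrm i\theta}$ with $\theta_0=\epsilon h\le\theta\le\pi$, and set
$$R=(z-S)^{-1},\qquad\hat\Phi=\operatorname{tr}(SR),\qquad\bar\Phi=\mathbb E\hat\Phi,\qquad\zeta=\frac z{1+\bar\Phi/n}.$$
Since $1/\zeta=n^{-1}\,\mathbb E\sum_{j\le n}(z-\hat\lambda_j)^{-1}$, we have $\arg\zeta\in[\theta,\pi]$. Integration by parts in the $j$-th row of $\Xi$ gives
$$\mathbb E[zR_{jj}]-1=\lambda_j\,\mathbb E\big[(1+\hat\Phi/n)R_{jj}\big]+\frac{\lambda_j}n\,\mathbb E(SR^2)_{jj}.$$
Solve for $\mathbb E[zR_{jj}]$ and sum over $j$. With $A=\zeta\Lambda(\zeta-\Lambda)^{-1}$ this yields
$$\bar\Phi=\Phi(\zeta)+\Delta,\qquad\Delta=\frac1n\,\mathbb E\big[(\hat\Phi-\bar\Phi)\operatorname{tr}(AR)+\operatorname{tr}(ASR^2)\big].\tag{21}$$

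For $\theta\ge\pi/2$, Jensen's inequality gives
$$|\bar\Phi|\le C\,\mathbb E\operatorname{tr}S(1+S)^{-1}\le C\operatorname{tr}\Lambda(1+\Lambda)^{-1}\le C_0k,$$
and we may take $C_0>2|\mathfrak b|$. Suppose that $|\bar\Phi|\le2C_0k$ at some $\theta\ge\theta_0$. Then $\zeta=z(1+O(h))$ and $\|A\|\le C/\theta$. Moreover,
$$\mathbb E\sum_j\frac{\hat\lambda_j}{|z-\hat\lambda_j|^2}\le\frac{Ck}\theta.\tag{22}$$
For $\theta\le\pi/2$ this holds because the left side equals $|\operatorname{Im}\bar\Phi|/\operatorname{Im}z$. For larger $\theta$ it follows from Jensen's inequality as above.

By (5), $\Lambda\preceq2S+1$ with probability at least $1-e^{-cn}$, and then $\|\Lambda^{1/2}R\|\le C/\theta$. On the complement, $\|\Lambda^{1/2}R\|$ and $\|RS^{1/2}\|_{\rm HS}$ are bounded by a power of $n$. For deterministic diagonal $A'$, the Poincaré inequality and (22) therefore give
$$\operatorname{Var}\operatorname{tr}(A'R)\le\frac4n\,\mathbb E\|\Lambda^{1/2}RA'RS^{1/2}\|_{\rm HS}^2\le C\|A'\|^2\,\frac h{\theta^3}.\tag{23}$$
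This applies to $\hat\Phi=z\operatorname{tr}R-p$ and to $\operatorname{tr}(AR)$. As $n\theta_0^2\to\infty$, we obtain
$$|\Delta|\le Ch/\theta^2=o(k).$$
By (21) and Lemma 10, $|\bar\Phi|\le C_0k$ for large $n$. By continuity in $\theta$, all these bounds hold on the whole interval $[\theta_0,\pi]$.

Mark values at $\theta_0$ by the subscript $0$. Then $\bar\Phi_0=k\mathfrak b+o(k)$, and therefore
$$|\zeta_0|=1+(y-B_a)h+o(h),\qquad\arg\zeta_0=(\epsilon+\pi/a)h+o(h).\tag{24}$$

*Step 3: Integration along the arc.* We have $dz/z=d\zeta/\zeta+d\bar\Phi/(n+\bar\Phi)$. By (22), $|d\zeta/d\theta|\le C/\epsilon$, so $\int|\Delta\,d\zeta/\zeta|\le C/\epsilon^2$. At $\theta=\pi$ both $\bar\Phi$ and $\zeta$ are real. Hence
$$-\int_{\theta_0}^\pi\operatorname{Re}\bar\Phi\,d\theta=-\operatorname{Im}\int\Phi(\zeta)\frac{d\zeta}\zeta+\frac{\operatorname{Im}(\bar\Phi_0^2)}{2n}+o(kh).\tag{25}$$
The form $\Phi(\zeta)\,d\zeta/\zeta$ is real on the negative axis. By Cauchy's theorem we may therefore replace the path of $\zeta$ by the circular arc from $\zeta_0$ to $-|\zeta_0|$.

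Apply (20) to $\Phi$ with $\alpha=1/k$, and use Lemma 10 between the angles $1/k$ and $\arg\zeta_0$. The term $O(1/\theta)$ integrates to $O(\log(kh))=o(kh)$. So the first term on the right of (25) equals
$$\pi\,\#\{j:\lambda_j>|\zeta_0|\}+(\epsilon+\pi/a)B_akh+o(kh).$$
The second term is $-(\pi/a)B_akh+o(kh)$. By (24) and Assumption 1,
$$\#\{j:\lambda_j>|\zeta_0|\}=k-(y-B_a)kh/a+o(kh).$$

Finally apply (20) to $\hat\Phi$ with $\alpha=\theta_0$. By (23), $\int_{\theta_0}^\pi|\hat\Phi-\bar\Phi|\,d\theta=O_{\mathbb P}(1)$, and the right side of (20) is at most $C\epsilon kh+O_{\mathbb P}(1)$. Since $\epsilon$ is arbitrary and $kh\to\infty$,
$$\#\{j:\hat\lambda_j>1+yh\}=k-(y-B_a)kh/a+o_{\mathbb P}(kh).$$
Taking $y$ on either side of $B_a$ proves the lemma. ∎
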